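\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}

\def\bP{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}

\begin{document}

\title[Covering gonality of symmetric products of curves]{Covering gonality of symmetric products of curves via monodromy and independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\geq k+1$.
Bastianelli and Picoco showed that for $k=3,4$ the symmetric product $C^{(k)}$ has covering gonality $\gon(C)$, leaving two cases undecided.
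We give a short proof of their theorem, which also covers $k=2$ and one of the undecided cases.
The same method yields the equality for every $k$ when $g\geq 3k$.

The main tools are a monodromy argument and Rado's theorem on independent transversals.
The latter also gives a brief proof of their bound on the span of linear spaces in special position.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Measures of irrationality extend the notion of gonality from curves to varieties of any dimension (see \cite{BDELU} and the survey \cite{CM}).
This paper deals with one of them, the covering gonality, in the case of symmetric products of curves.

\smallskip
For an irreducible projective curve $E$, the \emph{gonality} $\gon(E)$ is the smallest degree of a dominant rational map $E\dashrightarrow\bP^1$.
For an irreducible complex projective variety $X$, the \emph{covering gonality} $\covgon(X)$ is the smallest $d$ such that a general point of $X$ lies on an irreducible curve of gonality $d$.

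Let $C$ be a smooth curve of genus $g$, and let $C^{(k)}$ be the variety of its effective divisors of degree $k$.
Moving one point of a divisor while keeping the others fixed, we trace out a copy of $C$.
Hence
\begin{equation}\label{eq:upper}
\covgon\big(C^{(k)}\big)\leq \gon(C).
\end{equation}
Assume that $g\geq k+1$.
Bastianelli \cite[Theorem 1.6]{B} proved that equality holds for $k=2$.
Bastianelli and Picoco \cite[Theorem 1.1]{BP} proved it for $k=3,4$, unless $(k,g,\gon(C))$ is $(3,4,3)$ or $(4,5,4)$.
Our main purpose is to give a single short proof of these results, which includes the case $(3,4,3)$ at no extra cost.

\begin{theorem}\label{thm:covgon}
Let $2\leq k\leq 4$ and let $C$ be a smooth complex projective curve of genus $g\geq k+1$, with $(k,g,\gon(C))\neq(4,5,4)$.
Then
$$\covgon\big(C^{(k)}\big)=\gon(C).$$
\end{theorem}

It is suggested in \cite{BP} that the equality may hold for all $k\leq g-1$, and the extension to $k\geq 5$ is posed in \cite[Problem 1.5]{CM}.
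With one more lemma, our argument gives the following.

\begin{theorem}\label{thm:large}
Let $k\geq 2$ and let $C$ be a smooth complex projective curve of genus $g\geq 3k$.
Then $\covgon\big(C^{(k)}\big)=\gon(C)$.
\end{theorem}

The proof of Theorem \ref{thm:covgon} starts as in \cite{B,BP}.
Suppose that $C^{(k)}$ is covered by curves of gonality $d<\gon(C)$, and let $P_1,\dots,P_d\in C^{(k)}$ be a general fiber of a $d$-gonal map on a general such curve.
Then the spans of the divisors $P_i$ in the canonical space of $C$ satisfy a Cayley--Bacharach condition.
We also take from \cite{BP} the two ways of reaching a contradiction.
If the $P_i$ are disjoint, one uses Clifford's theorem.
If they overlap, one builds a pencil of low degree from a small set of points meeting all the $P_i$ but one (cf.\ \cite[Claim 3.6]{BP}).

In \cite{BP} the overlapping case splits into many configurations.
They are excluded one at a time, using Castelnuovo's bound, the description of extremal curves, the theorems of Martens and Mumford, and the count of quadrisecant lines.
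Two observations make this analysis unnecessary.
First, the monodromy orbit of a proper subdivisor of $P_i$ defines a curve in a smaller symmetric product, so by induction on $k$ it has more than $d$ elements.
This extends the use of monodromy in \cite[Section 6]{B} and of invariant subsets in \cite[Section 3]{BP}.
Second, by a theorem of Fulton, Harris and Lazarsfeld \cite{FHL}, three general points of $C$ never lie in one fiber of a map $C\to\bP^1$ of minimal degree.
So it is enough to build a pencil of degree at most $d+1$, rather than $d$.

\smallskip
The disjoint case is handled in \cite{BP} through a general result on the Cayley--Bacharach condition.
Following \cite{B}, one says that $(k-1)$-planes $\Lambda_1,\dots,\Lambda_d\subset\bP^n$ are \emph{in special position} if no $(n-k)$-plane meets all but exactly one of them.

\begin{theorem}[{\cite[Theorems 1.2 and 2.5]{BP}}]\label{thm:span}
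Let $\Lambda_1,\dots,\Lambda_d\subset\bP^n$ be a sequence of $(k-1)$-planes in special position, which cannot be partitioned into two or more subsequences in special position.
Then
$$\dim\Span(\Lambda_1,\dots,\Lambda_d)\leq d+k-3.$$
\end{theorem}

The original proof goes through seven lemmas.
We only need such a bound for \emph{some} subsequence, and this is immediate from Rado's linear version of the marriage theorem \cite{Rad}.
Although we do not use Theorem \ref{thm:span}, we show that it too follows quickly from Rado's theorem.

\smallskip
Section \ref{section:sp} contains the linear algebra.
In Section \ref{section:covgon} we collect what we need on linear series and covering families, and then prove Theorems \ref{thm:covgon} and \ref{thm:large}.
A reader interested only in Theorem \ref{thm:covgon} may skip \S\ref{sub:span} and \S\ref{sub:large}.

\subsection*{Notation}
The ground field is $\mathbb{C}$, and smooth curves are projective and irreducible.
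A point is \emph{general} (resp.\ \emph{very general}) if it is chosen outside a suitable finite (resp.\ countable) union of proper closed subsets.
A reduced effective divisor on a curve is identified with its support.
The cardinality of a set $A$ is written $\#A$.

\section{Cayley--Bacharach condition and independent transversals}\label{section:sp}

In this section we work with subspaces of a finite-dimensional vector space $V$.
Two subspaces \emph{meet} if their intersection is non-zero.
For subspaces $\Lambda_i$ and a set of indices $I$, we write $\Lambda_I:=\sum_{i\in I}\Lambda_i$.

\subsection{Subspaces in special position}\label{sub:sp}

\begin{definition}\label{def:SP}
A sequence $\Lambda_1,\dots,\Lambda_d\subset V$ of subspaces of dimension $k\geq1$ is \emph{in special position} if no subspace of $V$ meets all but exactly one of its terms.
\end{definition}

A subspace not meeting $\Lambda_j$ can be enlarged to a complement of $\Lambda_j$.
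So it suffices to test subspaces of codimension $k$, and we recover the projective notion of the Introduction.
Testing the zero subspace shows that $d\geq 2$.

We recall Rado's theorem together with its standard proof.

\begin{lemma}[Rado \cite{Rad}]\label{lem:rado}
Let $M_1,\dots,M_n\subset V$ be subspaces with $\dim M_I\geq \#I$ for all $I\subset\{1,\dots,n\}$.
Then there are linearly independent vectors $v_1,\dots,v_n$ with $v_i\in M_i$.
\end{lemma}
\begin{proof}
We use induction on $n$.
If $\dim M_I=\#I$ for some $I$ with $0<\#I<n$, apply the inductive hypothesis to the $M_i$ with $i\in I$, and to the images of the other $M_i$ in $V/M_I$.
Otherwise, pick any non-zero $v_1\in M_1$ and apply it to the images of $M_2,\dots,M_n$ in $V/\mathbb{C}v_1$.
\end{proof}

The next lemma is needed for Theorem \ref{thm:covgon} only with $L=0$.

\begin{lemma}\label{lem:small}
Let $\Lambda_1,\dots,\Lambda_d\subset V$ be $k$-dimensional subspaces in special position, and let $L$ be a subspace not meeting $\Lambda_1$.
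Then there is a set $I$ of $m\geq 2$ indices, with $1\in I$, such that $L$ meets no $\Lambda_i$ with $i\in I$, and
$$\dim(L+\Lambda_I)\leq \dim L+m+k-2.$$
\end{lemma}
\begin{proof}
Consider the indices $i\neq 1$ such that $L$ does not meet $\Lambda_i$.
For these indices we cannot choose vectors $v_i\in\Lambda_i$ which are independent modulo $L+\Lambda_1$, since $L+\sum\mathbb{C}v_i$ would then meet all of $\Lambda_2,\dots,\Lambda_d$ but not $\Lambda_1$.
By Lemma \ref{lem:rado}, there is a non-empty set $I'$ of such indices for which the image of $\Lambda_{I'}$ in $V/(L+\Lambda_1)$ has dimension at most $\#I'-1$.
Take $I:=I'\cup\{1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:span}}\label{sub:span}

The minimization over partitions used below is borrowed from matroid theory, where it is called Dilworth truncation (see \cite{Lov}).

\begin{proof}[Proof of Theorem \ref{thm:span}]
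Regard the $\Lambda_i$ as $k$-dimensional subspaces of $V=\mathbb{C}^{n+1}$.
For a non-empty set of indices $I$, put $w(I):=\dim\Lambda_I-k+1\geq 1$.
Let $I_1,\dots,I_s$ be a partition of $\{1,\dots,d\}$ minimizing $w(I_1)+\dots+w(I_s)$.
We claim that each part, say $I_1$, indexes a sequence in special position.

Let $B\subset\{2,\dots,s\}$.
Merging $I_1$ with the parts $I_b$, $b\in B$, does not decrease the sum.
This means that the image of $\sum_{b\in B}\Lambda_{I_b}$ in $V/\Lambda_{I_1}$ has dimension at least $\sum_{b\in B}w(I_b)$.
So Lemma \ref{lem:rado} applies to the images of the $\Lambda_{I_b}$, each repeated $w(I_b)$ times.
It gives subspaces $L_b\subset\Lambda_{I_b}$ of dimension $w(I_b)$ such that the sum $\Lambda_{I_1}+L_2+\dots+L_s$ is direct.
Having codimension $k-1$ in $\Lambda_{I_b}$, the space $L_b$ meets every $\Lambda_i$ with $i\in I_b$.
If a subspace $L$ met all but exactly one of the $\Lambda_i$ with $i\in I_1$, then $(L\cap\Lambda_{I_1})+L_2+\dots+L_s$ would meet all but exactly one of $\Lambda_1,\dots,\Lambda_d$.
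This proves the claim.

By hypothesis, the only minimizing partition is therefore the one with $s=1$.
Comparing it with the partition into $d\geq2$ singletons, we get $w(\{1,\dots,d\})\leq d-1$.
Thus $\dim(\Lambda_1+\dots+\Lambda_d)\leq d+k-2$, which is the assertion.
\end{proof}

\section{Covering gonality of $C^{(k)}$}\label{section:covgon}

Throughout this section, $C$ is a smooth curve of genus $g$ and $2\leq k\leq g-1$.

\subsection{Preliminaries}\label{sub:prel}

Let $V:=H^0(C,K_C)^*$.
For an effective divisor $D$, let $\langle D\rangle\subset V$ be the annihilator of $H^0(K_C-D)$.
If $D$ is reduced, this is the sum of the lines $\langle p\rangle$ with $p\in D$.
The Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
\dim|D|=\deg D-\dim\langle D\rangle.
\end{equation}
Clifford's theorem \cite[p.\,107]{ACGH} states that if $D\neq0$ is special, i.e.\ $\langle D\rangle\neq V$, then $2\dim|D|\leq\deg D$.
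Equivalently,
\begin{equation}\label{eq:clifford}
\deg D\leq 2\dim\langle D\rangle.
\end{equation}
Moreover, equality forces $D$ to be canonical or $C$ to be hyperelliptic.
We also use the Brill--Noether bound $\gon(C)\leq (g+3)/2$ (see \cite[Theorem V.1.1]{ACGH}), and the following result on the locus $W^1_n\subset\Pic^n(C)$ of line bundles with $h^0\geq 2$.

\begin{theorem}[Fulton--Harris--Lazarsfeld \cite{FHL}]\label{thm:FHL}
If $\dim W^1_n\geq 2$, then $W^1_{n-1}$ is non-empty and has dimension at least $\dim W^1_n-2$.
Consequently, for all $n\geq\gon(C)$,
$$\dim W^1_n\leq 2\big(n-\gon(C)\big)+1.$$
\end{theorem}

\begin{corollary}\label{cor:three}
If $k\geq3$, a general $P\in C^{(k)}$ is contained in no effective divisor $D$ with $\deg D\leq\gon(C)$ and $\dim|D|\geq1$.
\end{corollary}
\begin{proof}
Such a $D$ has degree $\gon(C)$, and $\dim|D|=1$ because $D-p$ does not move for $p\in D$.
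Since $\dim W^1_{\gon(C)}\leq1$, these divisors form a family of dimension at most $2<k$.
Each of them has only finitely many subdivisors.
\end{proof}

\begin{remark}
For Theorem \ref{thm:covgon} we use Theorem \ref{thm:FHL} only through this corollary, hence only for $n=\gon(C)$.
That case has a quick proof, modeled on the proof of the non-emptiness of degeneracy loci in \cite[\S7.2]{Laz}.
Let $Z$ be an $m$-dimensional component of $W^1_n$, and fix $p\in C$.
Every point of $Z$ is a base-point-free pencil, so the divisors of these pencils which avoid $p$ form an $\mathbb{A}^1$-bundle $Z'$ over $Z$.
Thus $H^{2m}(Z',\mathbb{Q})\neq0$.
But $Z'$ is closed in $(C\smallsetminus\{p\})^{(n)}$, hence affine, so it has no cohomology in degrees above $\dim Z'=m+1$ (see \cite[\S3.1]{Laz}).
Therefore $m\leq1$.
\end{remark}

We now recall some standard facts on covering families (see \cite[Section 1]{BDELU} and \cite[Example 4.7]{B}).
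If a curve dominates another one, its gonality is at least as large.
As Hilbert schemes have countably many components, the curves of gonality less than $\covgon(X)$ on a variety $X$ lie in a countable union of proper closed subsets.
Finally, for $d:=\covgon(C^{(k)})$, there are a smooth irreducible quasi-projective variety $T$ of dimension $k-1$, a smooth projective family $\cE\to T$ of irreducible curves $E_t$, and morphisms
$$C^{(k)}\stackrel{f}{\longleftarrow}\cE\stackrel{\varphi}{\longrightarrow}T\times\bP^1.$$
Here $f$ is dominant and maps each $E_t$ birationally onto its image, and $\varphi$ is a finite $T$-morphism of degree $d$.

Choose a very general $t\in T$ and then a very general $y\in\bP^1$.
Set
$$\varphi^{-1}(t,y)=\{x_1,\dots,x_d\},\qquad P_i:=f(x_i),\qquad \Lambda_i:=\langle P_i\rangle,\qquad S:=P_1\cup\dots\cup P_d\subset C.$$
The divisors $P_i$ are distinct, and each is a very general point of $C^{(k)}$.
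In particular, $P_i$ is reduced and $\dim\Lambda_i=k$.
This notation is kept for the rest of the paper.

The next lemma rests on Mumford's trace argument \cite{Mum}.
Part (i) comes from \cite[Section 4]{B}, building on \cite{LP}; see also \cite[Theorem 3.2]{BP}.
Part (ii) is an instance of Pirola's rigidity of hyperelliptic curves in abelian varieties \cite{Pir}.

\begin{lemma}\label{lem:trace}
In the setting above, the following hold.
\begin{itemize}
\item[(i)] The subspaces $\Lambda_1,\dots,\Lambda_d$ are in special position. In particular, $d\geq2$.
\item[(ii)] If $d=2$, then $P_1+P_2$ is not a canonical divisor.
\end{itemize}
\end{lemma}
\begin{proof}
Let $u\colon C^{(k)}\to J(C)$ be the Abel--Jacobi map.
Let $s_i$ be the local inverse of $\varphi$ sending $(t,y)$ to $x_i$, and put $h_i:=u\circ f\circ s_i$.
The tangent spaces of $J(C)$ are identified with $V$, and the differential of $h_i$ at $(t,y)$ is an isomorphism onto $\Lambda_i$.
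View $\eta\in\bigwedge^jV^*$ as a $j$-form on $J(C)$.
Then
$$\tau(\eta):=h_1^*\eta+\dots+h_d^*\eta$$
is the local expression of the trace of $(u\circ f)^*\eta$ under $\varphi$.
The trace of a holomorphic form under a finite surjective morphism of smooth varieties is holomorphic (see \cite{Mum,Gri}).
Since $\bP^1$ has no non-zero holomorphic $1$-forms, $\tau(\eta)$ is therefore pulled back from $T$.

(i) Suppose that a subspace $L$ meets all the $\Lambda_i$ except, say, $\Lambda_1$.
Choose $\omega_1,\dots,\omega_k\in V^*$ vanishing on $L$ and independent on $\Lambda_1$, and let $\eta:=\omega_1\wedge\dots\wedge\omega_k$.
At $(t,y)$ we have $h_1^*\eta\neq0$ and $h_i^*\eta=0$ for $i\geq2$, so $\tau(\eta)\neq0$.
This is impossible, as $\dim T<k$.

(ii) If $P_1+P_2$ is canonical for very general $(t,y)$, then it is so for all $(t,y)$, and $h_1+h_2$ is constant.
Hence $\tau(\eta)=2h_1^*\eta$ for every $\eta\in\bigwedge^2V^*$.
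The differential of $h_1$ is injective and $k\geq 2$, so we can choose $\eta$ such that the contraction of $h_1^*\eta$ with $\partial/\partial y$ is non-zero.
Then $\tau(\eta)$ is not pulled back from $T$, a contradiction.
\end{proof}

Keep $t$ fixed and let $y$ vary.
Over a Zariski open neighborhood $U\subset\bP^1$ of $y$, the divisors $P_i$ stay distinct and reduced, and the sets $S$ form an unramified covering of $U$.
Thus $G:=\pi_1(U,y)$ acts on $S$.
It permutes the subsets $P_1,\dots,P_d$, and it does so transitively because $E_t$ is irreducible.

\begin{lemma}\label{lem:monodromy}
Assume that $\covgon(C^{(j)})>d$ for all $1\leq j<k$. Then the following hold.
\begin{itemize}
\item[(i)] Every non-empty proper subset $Q\subset P_i$ has more than $d$ translates under $G$.
\item[(ii)] All points of $S$ lie in the same number $\alpha$ of divisors $P_i$, and $\alpha<k$.
\end{itemize}
\end{lemma}
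\begin{proof}
(i) Let $j:=\#Q$.
As $P_i$ is very general, no curve of gonality at most $d$ passes through $Q\in C^{(j)}$ or through $P_i-Q\in C^{(k-j)}$.
Let $e$ be the number of translates of $Q$.
They form a fiber of a connected covering of $U$ of degree $e$, which maps naturally to $C^{(j)}$.
Completing it, we get a smooth curve $E'$ with $\gon(E')\leq e$ and a morphism $E'\to C^{(j)}$ whose image contains $Q$.

If this morphism were constant, we would have $Q\leq f(x)$ for all $x\in E_t$ near $x_i$, hence for all $x\in E_t$.
Then $x\mapsto f(x)-Q$ would map $E_t$ onto a curve of gonality at most $d$ through $P_i-Q$, which is impossible.
So the image of $E'$ is a curve through $Q$ of gonality at most $e$, and $e>d$.

(ii) The stabilizer of $P_1$ has index $d$ in $G$, so any of its orbits in $P_1$ has at most $d$ translates.
By (i), such an orbit is all of $P_1$.
Hence $G$ is transitive on $S$, and $\alpha$ is well defined.
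Applying (i) to a single point gives $\#S>d$.
Since $\alpha\cdot\#S=kd$, we get $\alpha<k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:covgon}}\label{sub:covgon}

\begin{proof}[Proof of Theorem \ref{thm:covgon}]
By induction on $k$, starting from $C^{(1)}=C$, we may assume that $\covgon(C^{(j)})=\gon(C)$ for $1\leq j<k$.
In view of \eqref{eq:upper}, we suppose that $d=\covgon(C^{(k)})<\gon(C)$ and look for a contradiction.
Then Lemma \ref{lem:monodromy} applies, and $C$ is not hyperelliptic since $d\geq 2$.
Moreover,
\begin{equation}\label{eq:g}
g\geq 2d-1\quad\text{and}\quad g\geq d+k-1.
\end{equation}
The first inequality follows from the Brill--Noether bound.
The second follows from the first if $d\geq k$, and from $g\geq k+1$ if $d=2$.
In the only other case $(k,d)=(4,3)$, it could fail just for $g=5$ and $\gon(C)=4$, which is excluded.

\medskip
\underline{Case A}: $\alpha=1$, that is, the $P_i$ are pairwise disjoint.
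Lemma \ref{lem:small} with $L=0$ gives a sum $D$ of $m$ of them, with $2\leq m\leq d$, such that
$$\dim\langle D\rangle\leq m+k-2\leq d+k-2\leq g-1.$$
So $D$ is special, and
$$\deg D-2\dim\langle D\rangle\geq km-2(m+k-2)=(k-2)(m-2)\geq0.$$
By Clifford's theorem, $(k-2)(m-2)=0$ and $D$ is canonical.
Then $\dim\langle D\rangle=g-1$, which forces $m=d$ and $g=d+k-1$.
If $k>2$, then $d=m=2$.
If $k=2$, then $d+1=g\geq 2d-1$, so again $d=2$.
Thus $D=P_1+P_2$ is canonical, contradicting Lemma \ref{lem:trace}(ii).

\medskip
\underline{Case B}: $2\leq\alpha<k$, so that $k\geq 3$.
We claim that, after renumbering, there is a set $A\subset S\smallsetminus P_1$ of at most $d-k+1$ points which intersects each of $P_2,\dots,P_d$.
Note that $P_i\smallsetminus P_1\neq\emptyset$ for $i\neq1$.

If $\alpha=k-1$, take any point of $S\smallsetminus P_1$.
It misses only $d-k$ of the divisors $P_2,\dots,P_d$, and for each such $P_i$ we add a point of $P_i\smallsetminus P_1$.

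Otherwise $(k,\alpha)=(4,2)$ and $\#S=2d$.
The non-empty sets $P_i\cap P_j$ with $i\neq j$ form a $G$-invariant partition of $S$.
A part with two or more points would have at most $d$ translates, so by Lemma \ref{lem:monodromy}(i) all parts are single points.
Hence $P_1$ intersects four other divisors, and $d\geq5$.
Pick $q\in S$, say $q\in P_2\cap P_3$.
As $\#(P_2\cup P_3)=7<\#S$, there is a point $q'\in S$ outside $P_2\cup P_3$, say $q'\in P_4\cap P_5$.
Let $A$ consist of $q$, $q'$ and a point of $P_i\smallsetminus P_1$ for each $i\geq6$.
Then $\#A\leq d-3$, and the claim is proved.

Now $\langle A\rangle$ meets $\Lambda_2,\dots,\Lambda_d$, so it meets $\Lambda_1$ by Lemma \ref{lem:trace}(i).
Hence $\dim|A+P_1|\geq1$ by \eqref{eq:RR}, while $\deg(A+P_1)\leq d+1\leq\gon(C)$.
This contradicts Corollary \ref{cor:three}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}\label{sub:large}

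For arbitrary $k$ we need a quantitative form of Corollary \ref{cor:three}.
The tangent space computation in its proof is the one underlying the theorems of Martens and Mumford (see \cite[\S IV.5]{ACGH}).

\begin{lemma}\label{lem:pencil}
Assume that $g\geq3k$.
Let $P\in C^{(k)}$ be very general, and let $B\subset C\smallsetminus P$ be a set of $a$ points with $\dim|B+P|\geq1$.
Then
$$\gon(C)\leq a+\frac k2+1\quad\text{and}\quad\gon(C)\leq 2a.$$
\end{lemma}
\begin{proof}
Let $D\leq B+P$ be a minimal effective divisor with $\dim|D|\geq1$, so that $|D|$ is a base-point-free pencil.
Let $b\leq k$ be the number of points of $P$ in $D$, and let $n:=\deg D\leq a+b$.
These $b$ points are very general, so the locus of divisors in $C^{(n)}$ that move has dimension at least $b$ at $D$.
Hence $W^1_n$ has dimension at least $b-1$ at $[D]$.
Theorem \ref{thm:FHL} gives $b-1\leq2(a+b-\gon(C))+1$, that is,
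$$\gon(C)\leq a+\frac b2+1.$$
This proves the first inequality, and also the second if $b\leq 2a-1$.

Suppose that $b\geq2a$, so that $2n\leq3b$.
The tangent space to $W^1_n$ at $[D]$ is the annihilator of the image of $H^0(D)\otimes H^0(K_C-D)\to H^0(K_C)$ (see \cite[Proposition IV.4.2]{ACGH}).
By the base-point-free pencil trick, this map has kernel $H^0(K_C-2D)$.
So the tangent space has dimension
$$g-2h^0(K_C-D)+h^0(K_C-2D)=h^0(2D)-3,$$
and $h^0(2D)\geq b+2$.
The exact sequences
$$0\longrightarrow\cO_C((j-1)D)\longrightarrow\cO_C(jD)^{\oplus2}\longrightarrow\cO_C((j+1)D)\longrightarrow0$$
show that $h^0(jD)$ is a convex function of $j$.
As $h^0(D)=2$, we obtain $\dim|4D|\geq3b+1>2n$.
By Clifford's theorem $4D$ is non-special, so $3b+1\leq4n-g\leq6b-g$.
Thus $g<3b\leq3k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We use induction on $k$ as before, and suppose that $d<\gon(C)$.
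The inequalities \eqref{eq:g} still hold, the second one being clear from $g\geq 3k$ when $d<k$.
Given \eqref{eq:g}, Case A above is valid for every $k$.
So we may assume that $2\leq\alpha<k$.
Also $\alpha<d$, since the $P_i$ are distinct.
By Lemma \ref{lem:pencil}, for every $i$ and every $B\subset S\smallsetminus P_i$,
\begin{equation}\label{eq:B}
\dim|B+P_i|\geq1\quad\Longrightarrow\quad \#B\geq d-\frac k2\quad\text{and}\quad\#B>\frac d2.
\end{equation}

We build a set $A\subset S$ step by step, starting from $A=\emptyset$.
Let $R$ denote the set of indices $i$ with $P_i\cap A=\emptyset$.
As long as some point lies in at least two, but not all, of the $P_i$ with $i\in R$, we add one such point to $A$ and update $R$.
At the end, put $a:=\#A\geq 1$ and $r:=\#R\geq1$, and assume that $1\in R$.
The first step removes $\alpha$ indices from $R$, and each later step removes at least two.
Hence
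\begin{equation}\label{eq:count}
d\geq\alpha+2(a-1)+r\geq 2a+r.
\end{equation}

Adding to $A$ a point of $P_i\smallsetminus P_1$ for each $i\in R\smallsetminus\{1\}$, we get a set $B$ of at most $a+r-1$ points.
By Lemma \ref{lem:trace}(i) and \eqref{eq:RR}, we have $\dim|B+P_1|\geq1$.
Comparing the two inequalities in \eqref{eq:B} with \eqref{eq:count}, we find
$$a\leq\frac{k-2}{2}\quad\text{and}\quad r>\alpha.$$
As $r>\alpha$, no point lies in all the $P_i$ with $i\in R$.
Since the construction has stopped, these divisors are pairwise disjoint.

We have $a\leq d/2$, so $\langle A\rangle$ does not meet $\Lambda_1$ by \eqref{eq:B}.
Lemma \ref{lem:small} with $L=\langle A\rangle$ gives a set $I\subset R$ of $m\geq2$ indices, with $1\in I$, such that the reduced divisor $D:=A+\sum_{i\in I}P_i$ satisfies
$$\dim\langle D\rangle\leq a+m+k-2\leq d+k-2<g.$$
Then \eqref{eq:clifford} yields $a+km\leq2(a+m+k-2)$, so that $(k-2)(m-2)\leq a\leq(k-2)/2$.
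Hence $m=2$ and $\dim\langle D\rangle\leq a+k$.
For any point $q$ of $D-A-P_1$, we deduce from \eqref{eq:RR} that $\dim|A+q+P_1|\geq1$.
Thus $2a+2>d$ by \eqref{eq:B}, which contradicts \eqref{eq:count} because $r\geq2$.
\end{proof}

\begin{remark}
The case $(k,g,\gon(C))=(4,5,4)$, which is also excluded in \cite{BP}, is not decided here: the second inequality in \eqref{eq:g} fails for $d=3$, and the divisor $D$ of Case A need not be special.
Our theorems also leave open the range $k<g<3k$ for $k\geq5$.
\end{remark}

\end{document}
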